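\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\I{\mathcal I}
\def\te{\tilde e}

\begin{document}

\title{A short proof of the large drift limit of the KPP minimal speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the minimal speed $c^*(M)$ of pulsating KPP fronts in a periodic medium stirred by an incompressible flow of amplitude $M$. By a theorem of Zlato\v{s} and of El Smaily and Kirsch, $c^*(M)/M$ tends, as $M\to+\infty$, to a maximum over the first integrals of the flow which satisfy an energy constraint. We give a short proof, valid in any dimension, for general periodic domains and heterogeneous diffusion and reaction. For each $M$, we choose the decay rate so that the principal eigenfunction already satisfies the constraint. A weak limit of these eigenfunctions is a maximizer, and no limiting eigenvalue problem has to be studied.
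\end{abstract}

\textbf{AMS Subject Classifications:} 35B40, 35K57, 35P15.

\section{Introduction and main result}\label{intro}

Our subject is the effect of a strong incompressible flow on the speed of the fronts which solve
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(A(z)\nabla u)+M\,q(z)\cdot\nabla u+f(z,u)&\hbox{in }\R\times\Omega,\vspace{3pt}\\
\nu\cdot A\nabla u=0&\hbox{on }\R\times\partial\Omega.
\end{array}\right.
\end{equation}
Here $M>0$ is the amplitude of the flow and $\nu$ is the outward unit normal. Boundary conditions are void if $\partial\Omega=\emptyset$. The hypotheses below are those of El Smaily and Kirsch \cite{ek}.

Let $1\leq d\leq N$ and $L_1,\dots,L_d>0$. We write $z=(x,y)\in\R^d\times\R^{N-d}$ and $\Lambda=L_1\Z\times\cdots\times L_d\Z\times\{0\}^{N-d}$. The set $\Omega\subseteq\R^N$ is nonempty, open, connected and of class $C^3$, and
\begin{equation}\label{comega}
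\Omega+\Lambda=\Omega,\qquad \sup_{(x,y)\in\Omega}|y|<+\infty.
\end{equation}
Its periodicity cell is $C=\{(x,y)\in\Omega:\ 0<x_i<L_i\hbox{ for }1\leq i\leq d\}$. A function or a field is called \emph{$L$-periodic} if it is invariant under the translations in $\Lambda$.

The coefficients $A$, $q$ and $f$ are $L$-periodic, and $\delta>0$ is a fixed H\"older exponent. The matrix field $A\in C^{2,\delta}(\overline\Omega)$ is symmetric and, for some $0<\alpha_1\leq\alpha_2$,
\begin{equation}\label{cA}
\alpha_1|\xi|^2\leq\xi\cdot A(z)\xi\leq\alpha_2|\xi|^2\quad\hbox{for all }z\in\Omega,\ \xi\in\R^N.
\end{equation}
The vector field $q\in C^{1,\delta}(\overline\Omega)$ obeys
\begin{equation}\label{cq}
\nabla\cdot q=0\hbox{ in }\overline\Omega,\qquad q\cdot\nu=0\hbox{ on }\partial\Omega,\qquad\int_Cq_i=0\hbox{ for }1\leq i\leq d.
\end{equation}
The reaction $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ is of KPP type: with $\zeta(z):=f'_u(z,0)$, there is $\rho\in(0,1)$ such that, for all $z\in\overline\Omega$,
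\begin{equation}\label{cf}
\left\{\begin{array}{l}
f(z,0)=f(z,1)=0,\quad f(z,\cdot)\hbox{ is nonincreasing on }[1-\rho,1],\vspace{3pt}\\
0<f(z,s)\leq\zeta(z)\,s\quad\hbox{for }0<s<1.
\end{array}\right.
\end{equation}
In particular, $\zeta>0$.

Given a unit vector $e\in\R^d$, put $\te=(e,0,\dots,0)\in\R^N$. By a pulsating front with direction $-e$ and speed $c\neq0$ we mean a solution $u=\phi(x\cdot e+ct,z)$ of (\ref{eq}) whose profile $\phi(s,z)$ is $L$-periodic in $z$ and tends, uniformly in $z$, to $0$ as $s\to-\infty$ and to $1$ as $s\to+\infty$. Berestycki and Hamel \cite{bh} showed that these fronts have a \emph{minimal speed} $c^*_{\Omega,A,Mq,f}(e)$, as they do in the homogeneous case \cite{KPP}. Berestycki, Hamel and Nadirashvili \cite{bhn2} expressed this speed through principal eigenvalues; their formula is recalled in (\ref{var}) below. For shear flows, the limit of $c^*_{\Omega,A,Mq,f}(e)/M$ was shown to exist by Berestycki \cite{b} and was computed by Heinze \cite{heinze}. For general flows, this ratio was estimated from above and from below in \cite{bhn1} by means of the following functions.

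\begin{definition}[First integrals]\label{first}
Let $H$ be the Hilbert space of $L$-periodic functions $w\in H^1_{loc}(\Omega)$ with finite $H^1(C)$ norm. We set
$$\I:=\{w\in H\setminus\{0\}:\ q\cdot\nabla w=0\hbox{ a.e. in }\Omega\},\qquad
\I_1^A:=\Big\{w\in\I:\ \int_C\zeta w^2\geq\int_C\nabla w\cdot A\nabla w\Big\}.$$
The elements of $\I$ are the first integrals of $q$. Both sets contain the nonzero constants.
\end{definition}

We give a new proof of the following result, which is Theorem 1.1 of \cite{ek}. For $\Omega=\R^N$ it is due to Zlato\v{s} \cite[Theorems 1.1 and 3.2]{zlatos}.

\begin{theorem}\label{main}
Under the assumptions (\ref{comega})--(\ref{cf}), for every unit vector $e\in\R^d$,
\begin{equation}\label{limit}
\lim_{M\to+\infty}\frac{c^*_{\Omega,A,Mq,f}(e)}{M}=\max_{w\in\I_1^A}\frac{\displaystyle\int_C(q\cdot\te)\,w^2}{\displaystyle\int_Cw^2}.
\end{equation}
In particular, the limit exists and the maximum is attained.
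\end{theorem}

Applications of (\ref{limit}) to small reaction, large diffusion and planar flows can be found in \cite{ek}, and applications to flows in dimension $N\geq3$ in \cite{ek2}. A large advection limit for cooperative systems is studied in \cite{vt}.

The proofs in \cite{zlatos} and \cite{ek} have two stages. In the first, one takes the decay rate $\lambda'/M$, with $\lambda'>0$ fixed, and shows that the principal eigenfunctions converge strongly in $H^1$ along subsequences. This identifies the limit of the principal eigenvalues as
\begin{equation}\label{g}
g(\lambda')=\max_{w\in\I,\ \|w\|_{L^2(C)}=1}\ \int_C\big[(\zeta+\lambda'q\cdot\te)\,w^2-\nabla w\cdot A\nabla w\big],
\end{equation}
and the left side of (\ref{limit}) as $\inf_{\lambda'>0}g(\lambda')/\lambda'$. In the second stage, one proves that this infimum is the right side of (\ref{limit}). To do so, Zlato\v{s} shows that the maximizer in (\ref{g}) is unique up to sign and that its Dirichlet energy is continuous in $\lambda'$, and then treats two cases according to the range of this energy. El Smaily and Kirsch treat two cases according to the shape of $g(\lambda')/\lambda'$, using one-sided limits and convex combinations of maximizers \cite[Proposition 2.1]{ek}.

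The proof below uses neither stage. We choose the decay rate $\lambda$ \emph{before} letting $M\to+\infty$, by asking that the normalized principal eigenfunction $\psi$ satisfy
\begin{equation}\label{idea}
\int_C\zeta\psi^2-\int_C\nabla\psi\cdot A\nabla\psi=M\lambda^2.
\end{equation}
Then $\psi$ obeys the inequality which defines $\I_1^A$, and this inequality survives weak limits. The function $g$, the strong $H^1$ convergence, the analysis of maximizers and the division into cases are no longer needed.

\begin{remark}[what is borrowed]
{\rm The lower bound in (\ref{limit}) is due to \cite{bhn1}, and we prove it again for completeness. The two test functions in Proposition \ref{prop}, and the division by $M$ which shows that a weak limit is a first integral, are standard in this subject \cite{bhn1,zlatos,ek}. The idea of tuning an energy by the intermediate value theorem appears in \cite{zlatos}, where it is applied to the maximizers of (\ref{g}). Our contribution is to do the tuning at finite $M$, and at the level (\ref{idea}).}
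\end{remark}

\subsection{Plan of the rest of the paper}
Subsection \ref{eigen} recalls the formula for the minimal speed and tests the eigenvalue equation in two ways. Subsection \ref{large} contains the proof of Theorem \ref{main}.

\section{Proof of the asymptotic behavior in any dimension $N$}\label{proof}

We abbreviate $c^*(M):=c^*_{\Omega,A,Mq,f}(e)$ and $\|\cdot\|:=\|\cdot\|_{L^2(C)}$. For $w\in H$, let
$$E(w):=\int_C\zeta w^2-\int_C\nabla w\cdot A\nabla w,\qquad Q(w):=\int_C(q\cdot\te)\,w^2,$$
so that $\I_1^A=\{w\in\I:\ E(w)\geq0\}$.

The quotient $\overline\Omega/\Lambda$ is a compact manifold whose boundary is empty or $C^3$. Hence $H$ embeds compactly in $L^2(C)$, and integrating periodic functions by parts over $C$ produces boundary terms only on $\partial\Omega$. In particular, (\ref{cq}) gives
\begin{equation}\label{div}
\int_Cq\cdot\nabla v=0\quad\hbox{for every }v\in W^{1,1}(\Omega/\Lambda).
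\end{equation}

\subsection{The principal eigenvalue}\label{eigen}

For $\lambda\in\R$, put $D_\lambda\psi:=\nabla\psi+\lambda\te\,\psi$. Inserting $e^{kt+\lambda x\cdot e}\psi(z)$ in the linearization of (\ref{eq}) at $u=0$ leads to
\begin{equation}\label{ev}
\left\{\begin{array}{ll}
\nabla\cdot(AD_\lambda\psi)+\lambda\te\cdot AD_\lambda\psi+Mq\cdot D_\lambda\psi+\zeta\psi=k\psi&\hbox{in }\Omega,\vspace{3pt}\\
\nu\cdot AD_\lambda\psi=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Apart from textbook elliptic theory, we use two known facts. Both concern a fixed $M>0$, and both are also the starting point of \cite{zlatos,ek}.
\begin{itemize}
\item For every $\lambda\in\R$, problem (\ref{ev}) has exactly one solution $(k,\psi)\in\R\times C^2(\overline\Omega)$ such that $\psi$ is $L$-periodic, $\psi>0$ in $\overline\Omega$ and $\|\psi\|=1$ (see \cite[Section 5]{bh}). We denote it by $(k(\lambda,M),\psi^{\lambda,M})$.
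\item By \cite[Theorem 1.1]{bhn2},
\begin{equation}\label{var}
c^*(M)=\min_{\lambda>0}\frac{k(\lambda,M)}{\lambda}.
\end{equation}
\end{itemize}
Multiplying (\ref{ev}) by $\varphi\in W^{1,1}(\Omega/\Lambda)$ and integrating by parts, we obtain the weak form
\begin{equation}\label{weak}
k\int_C\psi\varphi=\int_C\Big[-D_{-\lambda}\varphi\cdot AD_\lambda\psi+M(q\cdot D_\lambda\psi)\,\varphi+\zeta\psi\varphi\Big].
\end{equation}

\begin{proposition}\label{prop}
Let $\lambda\geq0$, $M>0$, $k=k(\lambda,M)$ and $\psi=\psi^{\lambda,M}$. Then:

(i) $\displaystyle k=E(\psi)+\lambda M\,Q(\psi)+\lambda^2\int_C(\te\cdot A\te)\,\psi^2$.

(ii) $k\,\|w\|^2\geq E(w)+\lambda M\,Q(w)$ for every $w\in\I$. In particular, $k>0$.
\end{proposition}

\noindent\textbf{Proof of (i):} Take $\varphi=\psi$ in (\ref{weak}). The symmetry of $A$ gives
$$D_{-\lambda}\psi\cdot AD_\lambda\psi=\nabla\psi\cdot A\nabla\psi-\lambda^2(\te\cdot A\te)\,\psi^2,$$
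and $\int_C\psi\,q\cdot\nabla\psi=0$ by (\ref{div}).

\medskip
\noindent\textbf{Proof of (ii):} Take $\varphi=w^2/\psi\in W^{1,1}(\Omega/\Lambda)$ in (\ref{weak}), and let $p:=D_\lambda\psi/\psi=\nabla\ln\psi+\lambda\te$. Since $\psi D_{-\lambda}\varphi=2w\nabla w-w^2p$, we have
$$-D_{-\lambda}\varphi\cdot AD_\lambda\psi=(wp-\nabla w)\cdot A(wp-\nabla w)-\nabla w\cdot A\nabla w\geq-\nabla w\cdot A\nabla w.$$
Since $q\cdot\nabla w=0$, we also have
$$(q\cdot D_\lambda\psi)\,\varphi=q\cdot\nabla(w^2\ln\psi)+\lambda(q\cdot\te)\,w^2,$$
whose integral is $\lambda Q(w)$ by (\ref{div}). This proves the inequality. For $w=1$ it reads $k|C|\geq\int_C\zeta>0$, because $Q(1)=0$ by (\ref{cq}).\hfill$\Box$

\subsection{The large advection limit (proof of Theorem \ref{main})}\label{large}

Let $\ell:=\sup\{Q(w):\ w\in\I_1^A,\ \|w\|=1\}$.

\medskip
\noindent\underline{\textbf{Step 1. The lower bound.}} If $w\in\I_1^A$ and $\|w\|=1$, Proposition \ref{prop}(ii) gives $k(\lambda,M)\geq\lambda MQ(w)$ for all $\lambda>0$. Thus, by (\ref{var}),
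\begin{equation}\label{lower}
\frac{c^*(M)}{M}\geq\ell\quad\hbox{for every }M>0.
\end{equation}

\noindent\underline{\textbf{Step 2. Choice of the decay rate.}} We use a routine consequence of the uniqueness of the principal eigenpair, which is verified after Step 3.

\begin{lemma}\label{cont}
For fixed $M>0$, the function $\lambda\mapsto E(\psi^{\lambda,M})$ is continuous on $[0,+\infty)$.
\end{lemma}

This function is at most $\|\zeta\|_\infty$, and by Proposition \ref{prop} its value at $\lambda=0$ is $k(0,M)>0$. Its graph therefore meets the parabola $\lambda\mapsto M\lambda^2$ at some $\lambda_M>0$. With $w_M:=\psi^{\lambda_M,M}$ and $k_M:=k(\lambda_M,M)$, we have
\begin{equation}\label{choice}
E(w_M)=M\lambda_M^2,\qquad\hbox{and hence}\qquad M\lambda_M^2+\alpha_1\|\nabla w_M\|^2\leq\|\zeta\|_\infty.
\end{equation}
So the family $(w_M)$ is bounded in $H$, and $\lambda_M\to0$ as $M\to+\infty$. Moreover, (\ref{var}), Proposition \ref{prop}(i) and (\ref{choice}) give
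\begin{equation}\label{upper}
\frac{c^*(M)}{M}\leq\frac{k_M}{\lambda_MM}\leq Q(w_M)+\lambda_M\Big(1+\frac{\alpha_2}{M}\Big).
\end{equation}

\noindent\underline{\textbf{Step 3. Passage to the limit.}} Choose $M_n\to+\infty$ along which $c^*(M)/M$ tends to its upper limit. After extracting a subsequence, $w_{M_n}$ converges to some $w$ weakly in $H$ and strongly in $L^2(C)$. Then $\|w\|=1$ and $Q(w_{M_n})\to Q(w)$. Also $E(w)\geq0$, because $E(w_{M_n})\geq0$ and $v\mapsto\int_C\nabla v\cdot A\nabla v$ is weakly lower semicontinuous.

Next, fix $\varphi\in H$ and divide (\ref{weak}) by $M$:
$$\int_C(q\cdot\nabla w_M)\,\varphi=\int_C\Big(\frac{k_M-\zeta}{M}-\lambda_M\,q\cdot\te\Big)w_M\varphi+\frac1M\int_CD_{-\lambda_M}\varphi\cdot AD_{\lambda_M}w_M.$$
The right side tends to $0$ as $M\to+\infty$, since $(w_M)$ is bounded in $H$, $\lambda_M\to0$, and $0<k_M/M=O(\lambda_M)$ by (\ref{upper}). Hence $\int_C(q\cdot\nabla w)\,\varphi=0$ for all $\varphi\in H$, so that $q\cdot\nabla w=0$ almost everywhere.

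We have shown that $w\in\I_1^A$. By (\ref{upper}) and (\ref{lower}),
$$\limsup_{M\to+\infty}\frac{c^*(M)}{M}\leq Q(w)\leq\ell\leq\liminf_{M\to+\infty}\frac{c^*(M)}{M}.$$
All these quantities are therefore equal. The limit exists, it equals $\ell$, and the supremum $\ell$ is attained at $w$. Theorem \ref{main} is proved.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{cont}.} Let $\lambda_n\to\lambda$ in $[0,+\infty)$, and write $k_n=k(\lambda_n,M)$ and $\psi_n=\psi^{\lambda_n,M}$. By Proposition \ref{prop}, $k_n>0$ and
$$k_n+\alpha_1\|\nabla\psi_n\|^2\leq\|\zeta\|_\infty+\lambda_nM\|q\|_\infty+\alpha_2\lambda_n^2.$$
So every subsequence has a further subsequence along which $k_n\to k$, and $\psi_n\to\psi$ weakly in $H$ and strongly in $L^2(C)$. The limit satisfies $\psi\geq0$, $\|\psi\|=1$ and (\ref{weak}) for all $\varphi\in H$. By elliptic regularity, $\psi$ belongs to $C^2(\overline\Omega)$ and solves (\ref{ev}). By the strong maximum principle and Hopf's lemma, $\psi>0$ in $\overline\Omega$. Uniqueness gives $(k,\psi)=(k(\lambda,M),\psi^{\lambda,M})$.

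Thus $\lambda\mapsto(k(\lambda,M),\psi^{\lambda,M})$ is continuous with values in $\R\times L^2(C)$. In the identity of Proposition \ref{prop}(i), every term other than $E(\psi^{\lambda,M})$ is then continuous in $\lambda$, and so this term is continuous too.\hfill$\Box$

\begin{remark}[about the level $M\lambda^2$]
{\rm It may seem more natural to saturate the constraint, that is, to solve $E(\psi^{\lambda,M})=0$. This equation can fail to have a root: if $q=0$ and $A$, $\zeta$ are constant on $\Omega=\R^N$, then $E(\psi^{\lambda,M})=\zeta$ for all $\lambda$. The same obstruction for the maximizers of (\ref{g}) is the reason for the two cases in \cite{zlatos,ek}. With the level $M\lambda^2$, a root always exists, it tends to $0$ as Step 3 requires, and the cost in (\ref{upper}) is only $\lambda_M=O(M^{-1/2})$. We never need to know whether the rescaled rate $M\lambda_M$ stays bounded.}
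\end{remark}

\end{document}
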